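\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setlist{nolistsep}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\dT}{d\mathcal{T}}
\newcommand{\dcT}{dc\mathcal{T}}
\newcommand{\dcPS}{dc\mathcal{PS}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\coll}{\mathscr{C}}

\title{The complexity of sets of pointwise recurrence\\ and dynamically thick sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

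\begin{abstract}
A set of times is \emph{dynamically thick} if every orbit of every minimal system remains dense when restricted to it. It is a \emph{set of pointwise recurrence} if, along it, every point of every minimal system comes arbitrarily close to itself. Glasscock and Le characterized both families by combinatorial conditions that quantify over infinite subsets of $\N$. We prove that these characterizations are optimal: both families are complete coanalytic, in $\N$ and in every countably infinite group, and no analytic family lies between them. This follows from a classification of the families that the two notions induce on sequences of disjoint finite sets. We also show that the structure theorem for dynamically thick sets can require continuum many pieces, and that the family of sets of pointwise recurrence is not idempotent. The proofs use Morse-like systems with a prescribed fiber, the separated covering property, and free proximal flows.
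\end{abstract}

\section{Introduction}

\subsection{The characterization problem}

Let $G$ be either the additive monoid $\N_0=\N\cup\{0\}$ or a countably infinite group, and let $e$ be its identity. A set $A\subseteq G$ is \emph{dynamically thick} if $Ax$ is dense in $X$ for every minimal $G$-system $X$ and every $x\in X$. It is a \emph{set of pointwise recurrence} if every such $x$ lies in the closure of $(A\setminus\{e\})x$. Following Glasscock and Le \cite{GL2}, we write $\dT$ and $\dcT$ for these two families. We identify sets with their indicator functions, so that both families are subsets of the Cantor space $\{0,1\}^G$.

\subsubsection{Characterizations in the literature}

Host, Kra, and Maass \cite[Question 2.13]{HKM} asked for a combinatorial description of sets of pointwise recurrence in $\N$, and for conditions sufficient to be such a set. Glasner, Tsankov, Weiss, and Zucker \cite[Question 9.6]{GTWZ} asked for a description of dynamically thick sets, their \emph{dense orbit sets}, in countable groups. The main theorems of \cite{GL2} include the following answers.

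\begin{theorem}[{\cite[Thms. A and B]{GL2}}]\label{thm:GL}
Let $A\subseteq\N$.
\begin{enumerate}
\item $A\in\dcT$ if and only if for every syndetic $S\subseteq\N$, some finite $F\subseteq A$ meets $S-S'$ for all syndetic $S'\subseteq S$.
\item $A\in\dT$ if and only if for every piecewise syndetic $S\subseteq\N$, some finite $F\subseteq A$ makes $S-F$ thick.
\end{enumerate}
\end{theorem}

For groups, Kennedy, Raum, and Salomon \cite{KRS} characterized dense orbit sets by way of symmetrically syndetic sets. Li and Yang \cite{LY} recently extended to all countably infinite groups the description of return-time sets from \cite{GL1}.

All of the resulting criteria range over infinite sets. The inner quantifier in (i) is harmless, since it only says that $S\setminus(S-F)$ is not syndetic. What remains is one universal quantifier over $S$, so the criteria show that $\dT$ and $\dcT$ are coanalytic. One would prefer a criterion involving only integers and finite sets, as the definitions of syndeticity and thickness do.

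This is not an unreasonable hope. Sets of topological recurrence are also characterized by a condition on all syndetic sets, yet they form a $G_\delta$ family, because the dual family is $\sigma$-compact \cite[Sec. 5.1]{GL2}. For $\dT$ and $\dcT$, the only lower bound known to us is \cite[Thm. E]{GL2}: in $\N$, their duals are not $\sigma$-compact. That leaves almost the whole Borel hierarchy open.

\subsubsection{Main results: optimality and universality}

Our first theorem closes this gap for every $G$.

\begin{Maintheorem}\label{thm:A}
Let $G$ be $\N_0$ or a countably infinite group. The families $\dT$ and $\dcT$ are complete coanalytic. Moreover, no analytic family $\mathscr H$ satisfies $\dT\subseteq\mathscr H\subseteq\dcT$. The same holds for subsets of $\N$.
\end{Maintheorem}

A condition on $A$ that quantifies only over integers and finite sets defines a Borel family. Prefixing it with existential quantifiers over infinite sets gives an analytic family. Thus the universal quantifier in Theorem~\ref{thm:GL} can be neither removed nor replaced by an existential one. The second assertion bears on the second half of the question of Host, Kra, and Maass: every analytic sufficient condition for pointwise recurrence fails for some dynamically thick set. Theorem~\ref{thm:A} also upgrades \cite[Thm. E]{GL2} from ``not $\sigma$-compact'' to ``complete analytic.''

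We derive Theorem~\ref{thm:A} from an exact description of how $\dT$ and $\dcT$ behave on unions of finite blocks. Given sets $A_1,A_2,\ldots$ and $E\subseteq\N$, write $A_E=\bigcup_{n\in E}A_n$.

\begin{Maintheorem}\label{thm:B}
Let $G$ be $\N_0$ or a countably infinite group, and let $\F$ be a collection of subsets of $\N$. The following are equivalent.
\begin{enumerate}
\item The collection $\F$ is coanalytic, upward closed, and invariant under finite changes, and $\emptyset\notin\F$.
\item There are pairwise disjoint finite sets $A_1,A_2,\ldots\subseteq G\setminus\{e\}$ such that for all $E\subseteq\N$,
\[
E\in\F\iff A_E\in\dT\iff A_E\in\dcT .
\]
\end{enumerate}
\end{Maintheorem}

\subsection{The structure of dynamically thick sets}

A subset of $\N$ is \emph{dynamically syndetic} if its complement is not dynamically thick. A collection $\coll$ of subsets of $\N$ is \emph{robustly syndetic} if each dynamically syndetic set has syndetic intersection with some member of $\coll$. By \cite[Thm. D]{GL2}, the dynamically thick subsets of $\N$ are exactly the sets
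\begin{equation}\label{eq:structure}
A=\bigcup_{B\in\coll}(B\cap H_B),\qquad \text{$\coll$ robustly syndetic, each $H_B$ thick.}
\end{equation}
Glasscock and Le ask whether $\coll$ can be taken countable \cite[Question 7.3]{GL2}. Failing that, they ask whether it can be taken $\sigma$-compact with $B\mapsto H_B$ continuous. Both answers are negative, and the trivial bound on the size of $\coll$ is sharp.

\begin{Maintheorem}\label{thm:C}
There is a dynamically thick set $A\subseteq\N$ such that, in every representation \eqref{eq:structure}, the collection $\coll$ has cardinality $2^{\aleph_0}$ and no $\sigma$-compact collection of thick sets contains all of the sets $H_B$.
\end{Maintheorem}

\subsection{Idempotency}

For $A\subseteq\N$, put $A-n=\{m\in\N \mid m+n\in A\}$. A family $\F$ is \emph{idempotent} if $\{n\in\N\mid A-n\in\F\}\in\F$ for all $A\in\F$. Let $\dcPS$ be the family of sets $S\cap T$, where $T\in\dcT$ and $S$ is \emph{dynamically central syndetic}, that is, $\N\setminus S\notin\dcT$. The idempotency of $\dcT$ and of $\dcPS$ is asked about in \cite[Question 7.6]{GL2} and the discussion following it. The two answers differ.

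\begin{Maintheorem}\label{thm:D}
There is a set of pointwise recurrence $A\subseteq\N$ such that no translate $A-n$, $n\in\N$, is a set of pointwise recurrence. In particular, $\dcT$ is not idempotent. The family $\dcPS$ is idempotent.
\end{Maintheorem}

\subsection{The method and its antecedents}

We construct a Cantor family of uniformly recurrent sets $S_\xi$ that is rigid: any uniformly recurrent set avoiding certain finite obstacles lies inside a single $S_\xi$. Further obstacles then test the parameter $\xi$. Each test may be failed finitely often at no cost, and this tolerance lets the tests express a $G_\delta$ condition on $\xi$, and hence an arbitrary analytic condition on $E$.

The tolerance comes from the characterization of return-time sets in \cite{GL1,LY}, and the tests use the separated covering property of \cite{GTWZ}. Our words are relatives of Keane's generalized Morse sequences \cite{Keane}, and our nested columns are in the spirit of the blueprints of Gao, Jackson, and Seward \cite{GJS}. The division into maximally almost periodic and ICC groups follows \cite{GTWZ}, although we need quotients where they use normal subgroups. The use of conjugation in the ICC case is inspired by Frisch, Tamuz, and Vahidi Ferdowsi \cite{FTV}. The closest completeness result we know is that the sets which are not IP sets form a complete coanalytic family; see Mazurkiewicz and \.Zeberski \cite{MZ}.

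\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:coding}, we define rigid families and prove Theorems~\ref{thm:A}, \ref{thm:B}, and~\ref{thm:C} assuming that they exist. We construct them for $\N_0$ in Section~\ref{sec:N}, where we also prove Theorem~\ref{thm:D}, and for groups in Section~\ref{sec:groups}. Section~\ref{sec:open} contains two open questions.

\section{Preliminaries}\label{sec:prelim}

We write $G$ multiplicatively, except in arguments specific to $\N_0$. Fix finite sets $\{e\}=K_0\subseteq K_1\subseteq\cdots$ with union $G$. When $G=\N_0$, take $K_m=\{0,\ldots,m\}$.

\subsection{Large and small sets}

A \emph{translate} of $F\subseteq G$ is a set $Fg$ with $g\in G$. A set $S\subseteq G$ is
\begin{enumerate}
\item \emph{syndetic} if it meets every translate of some finite set;
\item \emph{thick} if it contains a translate of every finite set;
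\item \emph{$m$-separated} if $|S\cap K_mg|\leq1$ for all $g\in G$;
\item \emph{thin} if for each $m$, we have $|S\cap K_mg|\leq 1$ for all but finitely many $g\in G$.
\end{enumerate}
A set is thick exactly when its complement is not syndetic. A thick set contains $Fg$ for infinitely many $g$, for each finite $F$. Translates of $m$-separated sets are $m$-separated, and finite sets are thin.

\subsection{Uniformly recurrent sets}

A \emph{$G$-system} is a nonempty compact metric space on which $G$ acts by continuous maps. It is \emph{minimal} if every orbit is dense. The shift on functions $y$ defined on $G$ is given by $(\sigma_gy)(h)=y(hg)$.

We call $S\subseteq G$ \emph{uniformly recurrent} if the orbit closure of $1_S$ under the shift is minimal. Equivalently, for each finite $F$, the set of $g$ for which $\sigma_g1_S$ and $1_S$ agree on $F$ is syndetic. Nonempty uniformly recurrent sets are syndetic. The next lemma is standard.

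\begin{lemma}\label{lem:dual}
A set $A\subseteq G$ belongs to $\dT$ if and only if it meets every nonempty uniformly recurrent set. It belongs to $\dcT$ if and only if $A\setminus\{e\}$ meets every uniformly recurrent set containing $e$.
\end{lemma}

\begin{proof}
A uniformly recurrent set $S$ is the set of times at which $1_S$ visits the cylinder $\{y\mid y(e)=1\}$ in a minimal system. This gives both ``only if'' statements.

Conversely, let $X$ be minimal, $x\in X$, and $U\subseteq X$ nonempty and open. Choose a continuous $\psi:X\to[0,1]$ that vanishes off $U$ and equals $1$ somewhere, at $x$ if $x\in U$. Choose $t\in(0,1)\setminus\psi(Gx)$ and put $S=\{g\mid\psi(gx)>t\}$. Then $S$ is nonempty, $Sx\subseteq U$, and $e\in S$ if $x\in U$. Each finite pattern of $1_S$ recurs whenever $x$ returns close enough to itself, so $S$ is uniformly recurrent.
\end{proof}

The proof does not use metrizability, so allowing compact Hausdorff spaces changes neither family.

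The following theorem is due to Glasscock and Le for $\N_0$ \cite[Thms. B and 3.6]{GL1}. For groups, it is contained in the first main theorem of Li and Yang \cite{LY}.

\begin{theorem}\label{thm:return}
Let $e\in P\subseteq G$. If $\{g\mid Fg\subseteq P\}$ is syndetic for every finite $F\subseteq P$, then $P$ has a uniformly recurrent subset containing $e$.
\end{theorem}

We use it through the following consequence, which for $\N_0$ is a case of \cite[Thm. G]{GL2}.

\begin{lemma}\label{lem:thin}
If $S$ is uniformly recurrent, $N$ is thin, and $e\in S\setminus N$, then $S\setminus N$ has a uniformly recurrent subset containing $e$.
\end{lemma}

\begin{proof}
Let $F\subseteq S\setminus N$ be finite. There is a finite $K$ every translate of which contains some $g$ with $Fg\subseteq S$. Choose $a$ with $FK\cap FKa=\emptyset$. For all but finitely many $h$, the set $N$ misses one of $FKh$ and $FKah$, so $(K\cup Ka)h$ contains some $g$ with $Fg\subseteq S\setminus N$. The set of such $g$ is therefore syndetic, and Theorem~\ref{thm:return} applies.
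\end{proof}

\begin{lemma}[Separated covering]\label{lem:scp}
If $S$ is nonempty and uniformly recurrent and $m\geq0$, then there is a finite $m$-separated set $F$ every translate of which meets $S$.
\end{lemma}

\begin{proof}
Let $Y$ be the orbit closure of $1_S$, and let $U=\{y\in Y\mid y(e)=1\}$. It suffices to find a finite $m$-separated set $F$ with $\bigcup_{f\in F}\sigma_f^{-1}U=Y$.

For a group, \cite[Thm. 1.1 and Sec. 2]{GTWZ} gives, for any minimal system $Y$, nonempty open $U$, and finite $D\subseteq G$, a finite $F$ with $F^{-1}U=Y$ for which the sets $Df$, $f\in F$, are pairwise disjoint. Take $D=K_m^{-1}$.

For $\N_0$, the set $\bigcup_{i=0}^{m}\big(((m+1)\N+i)\cap H_i\big)$ is dynamically thick for any thick sets $H_i$ \cite[Prop. 4.1]{GL2}. It is $m$-separated if the $H_i$ are at mutual distance greater than $m$. By compactness, a finite subset of it serves as $F$.
\end{proof}

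When $G$ is a group, we also need three standard facts about the action $px=\lim_{g\to p}gx$ of $\beta G$ on a $G$-system; see \cite[Thm. 4.48 and Ch. 19]{HS}.
\begin{enumerate}
\item The closure in $\beta G$ of a thick set contains a minimal left ideal.
\item A point of a minimal system is fixed by some idempotent in each minimal left ideal.
\item If $u$ is idempotent, then $ux$ and $x$ are proximal.
\end{enumerate}

\subsection{Descriptive set theory}

A coanalytic set is \emph{complete} if every coanalytic subset of a zero-dimensional Polish space is its preimage under a continuous map. Such a set is not analytic. We use two facts from \cite[14.3 and 27.1]{Kechris}. Every analytic subset of a Polish space $Y$ is the projection of a $G_\delta$ subset of $Y\times\{0,1\}^{\N}$, and the set of well-founded trees on $\N$ is complete coanalytic.

The uniformly recurrent sets form a Borel subset of $\{0,1\}^G$. By Lemma~\ref{lem:dual}, therefore, $\dT$ and $\dcT$ are coanalytic.

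\section{Rigid families and coding}\label{sec:coding}

\subsection{Rigid families}

Given sets $S_\xi$ indexed by the points of a space $C$, and given $O\subseteq C$, write $S_O=\bigcup_{\xi\in O}S_\xi$.

\begin{definition}
A \emph{rigid family} in $G$ consists of sets $S_\xi\subseteq G$, indexed by a Cantor space $C$, and a sequence of finite sets $D_i\subseteq G$, such that:
\begin{enumerate}[label=(R\arabic*)]
\item each $S_\xi$ is uniformly recurrent and contains $e$;
\item for every clopen $O\subseteq C$, the set $S_O\cap S_{C\setminus O}$ is not syndetic;
\item each $D_i$ is disjoint from $S_C$, and each element of $G$ lies in only finitely many $D_i$;
\item every nonempty uniformly recurrent set that misses infinitely many $D_i$ is contained in some $S_\xi$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:rigid}
There is a rigid family in $\N_0$ and in every countably infinite group.
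\end{theorem}

We prove this in Sections~\ref{sec:N} and~\ref{sec:groups}, independently of the rest of the present section.

\subsection{Coding coanalytic families: a proof of Theorem~\ref{thm:B}}

\begin{proposition}\label{prop:code}
Let $\F$ be as in Theorem~\ref{thm:B}~(i). There are pairwise disjoint finite sets $A_n\subseteq G\setminus\{e\}$ such that:
\begin{enumerate}
\item if $E\in\F$, then $A_E\in\dT$;
\item if $E\notin\F$, then $A_E\notin\dcT$;
\item no translate of $K_n$ meets both $A_n$ and $A_1\cup\cdots\cup A_{n-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a rigid family, and identify its index space $C$ with $\mathcal P(\N)\times\{0,1\}^{\N}$. Let $\rho:C\to\mathcal P(\N)$ be the first projection. There is a $G_\delta$ set $\Omega\subseteq C$ with $\rho(\Omega)=\mathcal P(\N)\setminus\F$. Since $C\setminus\Omega$ is a countable union of closed sets, we can write
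\[
C\setminus\Omega=\bigcup_{m\geq1}\bigcap_{n\geq1}O_{m,n},\qquad O_{m,1}\supseteq O_{m,2}\supseteq\cdots\text{ clopen.}
\]
Define also the clopen sets $O_{0,n}=\{\xi\mid n\notin\rho(\xi)\}$.

\emph{The blocks.} At stage $n\geq1$ we choose finitely many finite \emph{pieces}, one after another, and let $A_n$ be their union. We require that each piece omit $e$, and that no translate of $K_n$ meet both it and a piece chosen earlier, at this or a previous stage. For each piece, this forbids only finitely many elements of $G$. These requirements give disjointness and (iii).

The first piece is a set $D_{i(n)}$ with $i(n)>i(n-1)$, which is available by (R3). Next, there is one piece for each pair $(m,F)$ with $0\leq m\leq n$ and $F\subseteq K_n$ an $m$-separated set. Put $O=O_{m,n}$. By (R2), we can choose a translate $Fg$ that avoids $S_O\cap S_{C\setminus O}$ and the forbidden elements. The piece is
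\[
Q_{m,n,F}=Fg\cap S_O,
\]
and we call it an \emph{$(m,n)$-test}. It is $m$-separated and has two properties.
\begin{enumerate}[label=(\alph*)]
\item If $\xi\notin O_{m,n}$, then $S_\xi$ misses $Q_{m,n,F}$.
\item If $\xi\in O_{m,n}$ and $S\subseteq S_\xi$ meets every translate of $F$, then $S$ meets $Q_{m,n,F}$.
\end{enumerate}

\emph{Proof of (i).} Let $E\in\F$, so that $E$ is infinite. Suppose that a nonempty uniformly recurrent set $S$ misses $A_E$. By (R4), $S\subseteq S_\xi$ for some $\xi$.

We claim that for some $m\geq0$, we have $\xi\in O_{m,n}$ for infinitely many $n\in E$. This is clear if $\xi\notin\Omega$. If $\xi\in\Omega$, then $\rho(\xi)\notin\F$. Since $\F$ is upward closed and invariant under finite changes, $E\setminus\rho(\xi)$ is infinite, and $m=0$ works.

Let $F$ be given by Lemma~\ref{lem:scp} for $S$ and this $m$. Choose $n\in E$ with $n\geq m$, $F\subseteq K_n$, and $\xi\in O_{m,n}$. By (b), $S$ meets $A_n$, a contradiction. Hence $A_E\in\dT$ by Lemma~\ref{lem:dual}.

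\emph{Proof of (ii).} Let $E\notin\F$, and choose $\xi\in\Omega$ with $\rho(\xi)=E$. For each $m\geq1$, there is $n(m)$ such that $\xi\notin O_{m,n}$ for all $n\geq n(m)$. Let $N$ be the union of all $(m,n)$-tests with $1\leq m\leq n<n(m)$. The set $S_\xi$ misses every $D_i$. By (a), it also misses the $(0,n)$-tests with $n\in E$ and the $(m,n)$-tests with $m\geq1$ and $n\geq n(m)$. Thus $S_\xi\cap A_E\subseteq N$.

The set $N$ is thin. Indeed, fix $r\geq1$. Only finitely many of the tests making up $N$ have $m<r$, and these meet $K_rg$ for only finitely many $g$. The remaining tests are $r$-separated and were chosen at stages $n\geq r$. So a translate of $K_r$ meets at most one of them, and in at most one point.

By (R1) and Lemma~\ref{lem:thin}, some uniformly recurrent set containing $e$ lies in $S_\xi\setminus N$, and so misses $A_E$. Hence $A_E\notin\dcT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
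A dynamically thick set omitting $e$ is a set of pointwise recurrence, so Proposition~\ref{prop:code} shows that (i) implies (ii).

For the converse, the map $E\mapsto A_E$ is continuous and monotone. The family $\dcT$ is coanalytic and upward closed and does not contain $\emptyset$. It is invariant under finite changes by Lemmas~\ref{lem:dual} and~\ref{lem:thin}. These properties pass to $\F$.
\end{proof}

\subsection{Completeness: a proof of Theorem~\ref{thm:A}}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Identify $\N$ with the set $\N^{<\N}$ of finite sequences. Let $\F$ consist of the sets that contain infinitely many initial segments of every infinite sequence. This collection satisfies (i) in Theorem~\ref{thm:B}. A tree $T\subseteq\N^{<\N}$ is well-founded if and only if its complement belongs to $\F$.

Take the blocks $A_n$ from Proposition~\ref{prop:code}. The continuous map $T\mapsto A_{\N^{<\N}\setminus T}$ sends well-founded trees into $\dT\cap\dcT$, and all other trees outside $\dT\cup\dcT$. The set of well-founded trees is therefore the preimage of $\dT$, of $\dcT$, and of any family between them. So none of these families is analytic, and the coanalytic families $\dT$ and $\dcT$ are complete. When $G=\N_0$, the map takes its values among the subsets of $\N$.
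\end{proof}

\subsection{Sharpness of the structure theorem: a proof of Theorem~\ref{thm:C}}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Proposition~\ref{prop:code} with $G=\N_0$ and $\F$ the family of cofinite sets. The set $A=A_{\N}$ is dynamically thick. Fix a representation \eqref{eq:structure}.

Let $J\subseteq\N$ be infinite. Then $A_{\N\setminus J}\notin\dT$, so there is a dynamically syndetic set $S$ with $S\cap A\subseteq A_J$. Choose $B(J)\in\coll$ with $B(J)\cap S$ syndetic. Since $B(J)\cap S\cap H_{B(J)}\subseteq A_J$,
\begin{equation}\label{eq:long}
\text{every sufficiently long interval contained in $H_{B(J)}$ meets $A_J$.}
\end{equation}

Suppose that $B(J)=B(J')$. By \eqref{eq:long}, infinitely many disjoint intervals of one fixed length meet both $A_J$ and $A_{J'}$. By Proposition~\ref{prop:code}~(iii), all but finitely many of them meet only one block. The blocks are finite, so $J\cap J'$ is infinite. Thus $J\mapsto B(J)$ is injective on every almost disjoint family, and $|\coll|=2^{\aleph_0}$.

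Now suppose that $\mathscr K_1\subseteq\mathscr K_2\subseteq\cdots$ are compact collections of thick sets whose union contains every $H_B$. We choose $1=j_1<j_2<\cdots$ inductively. Given $j_k$, let $M$ be an upper bound for $A_1\cup\cdots\cup A_{j_k}$. By compactness, there is $M'$ such that every member of $\mathscr K_k$ contains an interval of length $k$ inside $(M,M')$. Choose $j_{k+1}>j_k$ so that $A_j\cap[0,M']=\emptyset$ for all $j\geq j_{k+1}$. With $J=\{j_1,j_2,\ldots\}$, every $H_B$ contains arbitrarily long intervals that miss $A_J$. This contradicts \eqref{eq:long}.
\end{proof}

\section{Rigid families in the integers}\label{sec:N}

\subsection{Words with prescribed signs}

\begin{lemma}\label{lem:words}
Let $\Theta\subseteq\{\pm1\}^{\N_0}$ be nonempty and closed, with $-\Theta=\Theta$. There are a partition of $\N_0$ into consecutive finite intervals $I_0=\{0\},I_1,I_2,\ldots$ with $|I_k|\to\infty$, and a function $v:\N_0\to\{\pm1\}$ with $v(0)=1$, such that the sets
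\[
S(\theta)=\bigcup_{k\geq0}\{n\in I_k\mid v(n)=\theta_k\},\qquad\theta\in\Theta,
\]
have the following properties.
\begin{enumerate}
\item Each $S(\theta)$ is uniformly recurrent.
\item If $S$ is uniformly recurrent and $v$ is constant on $S\cap I_k$ for infinitely many $k$, then $S\subseteq S(\theta)$ for some $\theta\in\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We will have $I_k=[\ell_k,\ell_{k+1})$, with $\ell_0=0$ and $\ell_1=1$. Write $y_\theta(n)=\theta_kv(n)$ for $n\in I_k$, so that $S(\theta)=\{n\mid y_\theta(n)=1\}$.

Suppose that $k\geq1$ and that $v$ has been defined on $[0,\ell_k)$. Call the restrictions of the functions $y_\theta$ to $[0,\ell_k)$ the \emph{$k$-words}. They form a finite set closed under negation. Define $\ell_{k+1}$ and $v|_{I_k}$ by letting $v|_{I_k}$ be a concatenation of all the $k$-words.

Every $(k+1)$-word is a concatenation of $k$-words in which each $k$-word occurs. It follows that $y_\theta$ is a concatenation of $(k+1)$-words for every $k$, so its initial $k$-word recurs with bounded gaps. This proves (i).

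For (ii), fix $j\geq1$. For $k\geq j$, the number $\ell_k$ is a multiple of $\ell_j$, and both $v|_{I_k}$ and $-v|_{I_k}$ are concatenations of $j$-words. A point that is uniformly recurrent for the shift is uniformly recurrent for each power of the shift (see, for example, \cite[Thm. 9.11]{Furstenberg}). Hence the multiples $t$ of $\ell_j$ that satisfy
\[
t+\big(S\cap[0,\ell_j)\big)\subseteq S
\]
form a syndetic set. Choose $k\geq j$ such that $I_k$ contains such a $t$ and $v$ takes a constant value $\epsilon$ on $S\cap I_k$. The restriction of $\epsilon v$ to $[t,t+\ell_j)$ is a $j$-word, and this word equals $1$ at the positions in $S\cap[0,\ell_j)$.

Thus the closed set $\{\theta\in\Theta\mid S\cap[0,\ell_j)\subseteq S(\theta)\}$ is nonempty. These sets decrease with $j$, so they have a common point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid} for $\N_0$]
Let $O_0,O_1,\ldots$ list the clopen subsets of a Cantor space $C$, each infinitely often. For $\xi\in C$ and $j\geq0$, put
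\[
\theta^\xi_{2j}=1,\qquad \theta^\xi_{2j+1}=\begin{cases}1&\text{if }\xi\in O_j,\\-1&\text{if }\xi\notin O_j.\end{cases}
\]
The set $\Theta=\{\pm\theta^\xi\mid\xi\in C\}$ is closed. Apply Lemma~\ref{lem:words}, and define $S_\xi=S(\theta^\xi)$ and $D_i=\{n\in I_{2i}\mid v(n)=-1\}$.

Properties (R1) and (R3) are immediate. The set $S_O\cap S_{C\setminus O}$ misses $I_{2j+1}$ whenever $O_j=O$, which gives (R2).

For (R4), let $S$ be nonempty and uniformly recurrent, and suppose that it misses $D_i$ for infinitely many $i$. For those $i$, we have $v=1$ on $S\cap I_{2i}$. So $S$ is contained in $S(\theta^\xi)$ or in $S(-\theta^\xi)$ for some $\xi$. In the second case $S$ would miss all those intervals $I_{2i}$, which is impossible for a syndetic set.
\end{proof}

\subsection{Idempotency: a proof of Theorem~\ref{thm:D}}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Apply Lemma~\ref{lem:words} to the closed set $\Theta$ of sequences that differ from their initial term in at most one place. Let $A=\{n\in\N\mid v(n)=1\}$.

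Suppose that a uniformly recurrent set $S$ contains $0$ and misses $A$. Then $v=-1$ on $S\setminus\{0\}$, so $S\subseteq S(\theta)$ for some $\theta\in\Theta$. Since $0\in S$, we have $\theta_0=1$, and hence $\theta_k=1$ for all large $k$. Then all large elements of $S$ lie in $A$, so $S$ is finite. This is absurd, and therefore $A\in\dcT$.

Now let $n\in I_j$ with $j\geq1$. Define $\theta\in\Theta$ by $\theta_j=v(n)$ and $\theta_k=-1$ for $k\neq j$. Then $n\in S(\theta)$ and $S(\theta)\cap A\subseteq I_j$. The uniformly recurrent set $\{m\in\N_0\mid m+n\in S(\theta)\}$ thus contains $0$ and has finite intersection with $A-n$. By Lemmas~\ref{lem:thin} and~\ref{lem:dual}, $A-n\notin\dcT$.

For the last assertion, let $P=S\cap T$, with $S$ dynamically central syndetic and $T\in\dcT$. Put $W=\{n\in\N\mid P-n\text{ is central}\}$ and $N=P\setminus W$.

We claim that $N$ is not piecewise syndetic. Otherwise it belongs to an ultrafilter $p$ in a minimal left ideal of $\beta\N$ \cite[Thm. 4.40]{HS}. An idempotent $u$ in that ideal satisfies $p+u=p$, so $\{n\mid P-n\in u\}\in p$. Members of minimal idempotents are central, so $W\in p$. This contradicts $N\in p$.

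Removing a set that is not piecewise syndetic preserves pointwise recurrence \cite[Thm. G]{GL2}. So $W$ contains the $\dcPS$ set $S\cap(T\setminus N)$. Central sets belong to $\dcPS$ \cite[Thm. F]{GL2}, so $\{n\mid P-n\in\dcPS\}$ contains $W$ and belongs to $\dcPS$.
\end{proof}

\section{Rigid families in countable groups}\label{sec:groups}

In this section, $G$ is a countably infinite group. The proof of Lemma~\ref{lem:words} aligned words along multiples of $\ell_j$, and a general group has nothing comparable. We replace intervals by columns in a system for a quotient of $G$. Alignment will come from distality in one case and from proximality and conjugation in the other.

\subsection{A base system}

A group is \emph{ICC} if every element other than the identity has an infinite conjugacy class.

\begin{lemma}\label{lem:quotient}
The group $G$ has an infinite quotient $\Gamma$ that either embeds in a compact metrizable group or is ICC.
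\end{lemma}

\begin{proof}
Let $N$ be the intersection of the finite-index subgroups of $G$. If $G/N$ is infinite, take $\Gamma=G/N$. It is countable and residually finite, so it embeds in a countable product of finite groups. Otherwise, $N$ is infinite and has no proper subgroup of finite index, and the same holds for each nontrivial quotient of $N$.

If $N\neq[N,N]$, then $\Gamma=G/[N,N]$ is infinite and has an abelian normal subgroup of finite index. Inducing a countable separating family of characters of that subgroup embeds $\Gamma$ in a countable product of unitary groups.

If $N=[N,N]$, let $\Gamma$ be the image of $G$ in $\operatorname{Aut}(N)$ under conjugation. It contains $\operatorname{Inn}(N)$, which is nontrivial and hence infinite. Suppose that $\alpha\in\Gamma$ has a finite conjugacy class. Its centralizer has finite index, so it contains $\operatorname{Inn}(N)$. Then $n\mapsto n^{-1}\alpha(n)$ is a homomorphism from $N$ to its center. This homomorphism is trivial because $N=[N,N]$, so $\alpha$ is the identity.
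\end{proof}

Fix such a quotient $\pi:G\to\Gamma$. We speak of the \emph{compact case} and the \emph{ICC case}.

\begin{lemma}\label{lem:base}
There are a minimal $\Gamma$-system on a Cantor space $Z$ and a Cantor set $C\subseteq Z$ with the following properties.
\begin{enumerate}[label=\textup{(Z\arabic*)}]
\item The sets $gC$, $g\in\Gamma$, are pairwise disjoint, and their diameters tend to $0$.
\item The set $C$ has a base of clopen neighborhoods $U$ such that each $gC$ lies inside $U$ or outside $U$. We call such neighborhoods \emph{admissible}.
\item In the compact case, every point proximal to a point of $C$ lies in $C$. In the ICC case, any two points of $Z$ are proximal.
\end{enumerate}
\end{lemma}

\begin{proof}
In the compact case, let $Z_0$ be the closure of $\Gamma$ in the compact group, with the action by left translation. This system is distal. In the ICC case, let $Z_0$ be a free, minimal, proximal $\Gamma$-system, which exists by \cite[Thm. 1.5]{GTWZ}, building on \cite{FTV}. In both cases $Z_0$ is free, minimal, and infinite, so it has no isolated points.

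Choose $z,z'\in Z_0$ in different orbits. Let $\mathscr B$ be a countable base of open balls whose boundaries miss $\Gamma z\cup\Gamma z'$. Choose radii $r_1>r_2>\cdots$ tending to $0$, none of them a distance from $z$ to a point of $\Gamma z\cup\Gamma z'$, such that each open annulus $\{w\mid r_{j+1}<d(z,w)<r_j\}$ is nonempty. Let $(c_j)$ be a dense sequence in $\{0,1\}^{\N}$. Define $\psi:Z_0\to\{0,1\}^{\N}$ to be $c_j$ on the $j$th annulus and $c_1$ off the annuli. Then $\psi$ is continuous at every point of $\Gamma z\cup\Gamma z'$ except $z$, and every point of $\{0,1\}^{\N}$ is a limit of values $\psi(w)$ with $w\in\Gamma z'$ tending to $z$.

The map
\[
\Phi(w)=\Big(w,\ \big(1_B(gw)\big)_{B\in\mathscr B,\,g\in\Gamma},\ \big(\psi(gw)\big)_{g\in\Gamma}\Big)
\]
is equivariant when $\Gamma$ shifts the last two components. Let $Z$ be the closure of $\Phi(\Gamma z')$, and let $\varpi:Z\to Z_0$ be the first projection.

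Since $\Phi$ is continuous at $z'$, the fiber $\varpi^{-1}(z')$ is the single point $\Phi(z')$. Every subsystem of $Z$ projects onto $Z_0$ and so contains this point. Hence $Z$ is minimal. The clopen set $U_B\subseteq Z$ on which the coordinate $(B,e)$ equals $1$ satisfies
\[
\varpi^{-1}(B)\subseteq U_B\subseteq\varpi^{-1}(\overline B).
\]
So the last two components determine the first. Thus $Z$ is zero-dimensional, and being infinite and minimal, it is a Cantor space.

Put $C=\varpi^{-1}(z)$. Every coordinate of $\Phi$ is continuous at $z$ except the $\psi$-coordinate with index $e$, which takes all values on $C$. So $C$ is a Cantor set, and the points of $gC=\varpi^{-1}(gz)$ differ only in the $\psi$-coordinate with index $g^{-1}$. This gives (Z1). The sets $U_B$ with $z\in B$ give (Z2).

In the compact case, proximal points of $Z$ lie in the same fiber, because $Z_0$ is distal. In the ICC case, some sequence in $\Gamma$ moves any two given points of $Z_0$ to $z'$, and it moves any lifts of them to $\Phi(z')$. This gives (Z3).
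\end{proof}

By minimality and (Z1), every nonempty open subset of $Z$ contains $gC$ for infinitely many $g$. The next lemma will let us detect points outside $C$ in the ICC case.

\begin{lemma}\label{lem:icc}
In the ICC case, for every clopen neighborhood $U$ of $C$, there are a clopen set $O\subseteq U$ and a finite set $M\subseteq\Gamma$ such that $MC\subseteq O$ and, for each $w\in Z\setminus U$, some $h\in M$ satisfies $hw\in U\setminus O$.
\end{lemma}

\begin{proof}
Partition $U$ into nonempty clopen sets $U^1$ and $U^2$. By proximality, minimality, and the compactness of $Z\times Z$, there is a finite $F\subseteq\Gamma$ such that any two points can be moved together into $U^1$ by an element of $F$, and likewise into $U^2$. By (Z1), all but finitely many $g\in\Gamma$ therefore have the following property:
\begin{equation}\label{eq:good}
\text{for all $w\in Z$ and $i\in\{1,2\}$, some $h\in Fg$ satisfies $hC\cup\{hw\}\subseteq U^i$.}
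\end{equation}

Fix $g_1$ satisfying \eqref{eq:good}, and put $\Delta_1=g_1^{-1}F^{-1}Fg_1$. For $d\neq e$ and any $d'$, the set $\{g\mid g^{-1}dg=d'\}$ is empty or a coset of the centralizer of $d$, which has infinite index. Finitely many cosets of subgroups of infinite index, singletons included, cannot cover $\Gamma$ \cite{Neumann}. So there is $g_2$ satisfying \eqref{eq:good} for which $\Delta_2=g_2^{-1}F^{-1}Fg_2$ meets $\Delta_1$ only in $e$.

Let $M^i=\{h\in Fg_i\mid hC\subseteq U^i\}$. Choose a clopen set $V$ with $C\subseteq V\subseteq U$, so small that $M^iV\subseteq U^i$ for $i=1,2$ and the sets $gV$, $g\in\Delta_1\cup\Delta_2$, are pairwise disjoint. Put $M=M^1\cup M^2$ and $O=MV$.

Given $w\notin U$, use \eqref{eq:good} to find $h_i\in M^i$ with $h_iw\in U^i$. If $h_iw\in O$, then $h_iw\in M^iV$, and so $w\in\Delta_iV$. This cannot hold for both $i$, because $\Delta_1V\cap\Delta_2V=V\subseteq U$.
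\end{proof}

\subsection{Nested columns and sign changes}

For each $k\geq0$, we construct finite sets $F_k,M_k\subseteq\Gamma$, an admissible neighborhood $U_k$ of $C$, and a continuous function $x_k:Z\to\{\pm1\}$. A \emph{$k$-column} is a set $F_kw$ with $w\in U_k$, and $w$ is its \emph{base}. We maintain the following conditions.
\begin{enumerate}[label=(T\arabic*)]
\item The sets $fU_k$, $f\in F_k$, are pairwise disjoint; also $e\in F_k$ and $M_kC\subseteq U_k$.
\item If $j<k$, then a $j$-column that meets a $k$-column is contained in it.
\end{enumerate}
Begin with $F_0=\{e\}$, $M_0=\emptyset$, $U_0=Z$, and $x_0=1$. Fix an enumeration $\gamma_0,\gamma_1,\ldots$ of $\Gamma$, and a list of the clopen subsets of $C$ in which each appears infinitely often. We pass from $k$ to $k+1$ in four steps.

\medskip
\emph{Step 1: two matching columns.} Choose a nonempty clopen set $W\subseteq U_k$ and a function $\omega_k:F_k\to\{\pm1\}$ such that $x_k(fw)=\omega_k(f)$ for all $f\in F_k$ and $w\in W$. Choose distinct $a_k,b_k\in\Gamma\setminus(M_k\cup\{e\})$ with $a_kC\cup b_kC\subseteq W$.

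\emph{Step 2: the shape.} Call a set $F_jg$ with $j\leq k$ and $gC\subseteq U_j$ a \emph{tile}. For $\xi\in C$, the map $g\mapsto g\xi$ is injective and sends tiles to columns. So any two tiles are nested or disjoint. Let $F_{k+1}$ be the union of the finite set
\[
F_k\big(M_k\cup\{e,a_k,b_k\}\big)\cup\{\gamma_k\}
\]
and all the tiles that meet it. Then $F_{k+1}$ is finite and contains every tile that it meets.

\emph{Step 3: the bases.} Choose an admissible $U_{k+1}\subseteq U_k$, within distance $1/(k+1)$ of $C$, so small that
\begin{itemize}
\item the sets $fU_{k+1}$, $f\in F_{k+1}$, are pairwise disjoint;
\item $a_kU_{k+1}\cup b_kU_{k+1}\subseteq W$;
\item for $j\leq k$ and $g\in F_j^{-1}F_{k+1}$, the set $gU_{k+1}$ lies inside $U_j$ if $gC$ does, and outside $U_j$ otherwise.
\end{itemize}
To check (T2), suppose that a $j$-column meets $F_{k+1}w$, where $w\in U_{k+1}$. Its base is $gw$ for some $g\in F_j^{-1}F_{k+1}$. Then $gC\subseteq U_j$, so $F_jg$ is a tile meeting $F_{k+1}$. Hence $F_jgw\subseteq F_{k+1}w$.

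\emph{Step 4: the signs.} Choose a clopen set $O_{k+1}\subseteq U_{k+1}$ and a finite set $M_{k+1}$ as follows. If $k$ is even, let $O_{k+1}\cap C$ be the next set on our list, and let $M_{k+1}=\emptyset$. If $k$ is odd, take both sets empty in the compact case, and take them from Lemma~\ref{lem:icc} with $U=U_{k+1}$ in the ICC case. In all cases $M_{k+1}C\subseteq O_{k+1}$. Define
\[
x_{k+1}=-x_k\ \text{ on }F_ka_kO_{k+1},\qquad x_{k+1}=x_k\ \text{ elsewhere.}
\]

\medskip
The sign changes exactly on the $k$-columns with base in $a_kO_{k+1}$. By (T1) and (T2), it follows that
\begin{equation}\label{eq:coherent}
x_lx_k\text{ is constant on every $k$-column, for all }l\geq k.
\end{equation}
The sets $a_kU_{k+1}$ and $b_kU_{k+1}$ are disjoint. So for $w\in U_{k+1}$ and $f\in F_k$,
\begin{equation}\label{eq:signs}
x_{k+1}(fb_kw)=\omega_k(f),\qquad
x_{k+1}(fa_kw)=\begin{cases}-\omega_k(f)&\text{if }w\in O_{k+1},\\ \phantom{-}\omega_k(f)&\text{if }w\notin O_{k+1}.\end{cases}
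\end{equation}

Let $\xi\in C$ and $h\in M_k\cup\{e\}$. Since $h$ and $a_k$ are distinct elements of $F_{k+1}$, the point $h\xi\in U_k$ is not in $a_kU_{k+1}$. So $x_{k+1}=x_k$ on the column $F_kh\xi$. The sets $F_k$ increase to $\Gamma$, and $F_kh\subseteq F_{k+1}$. Therefore the limit $y_\xi(g)=\lim_{l}x_l(g\xi)$ exists for every $g\in\Gamma$, and
\begin{equation}\label{eq:stable}
y_\xi(fh)=x_k(fh\xi)\qquad\text{for all } f\in F_k,\ h\in M_k\cup\{e\}.
\end{equation}

Combining \eqref{eq:signs} with \eqref{eq:stable} at level $k+1$, we get, for $f\in F_k$ and $h\in M_{k+1}$,
\begin{gather}
y_\xi(fa_k)=-\omega_k(f)\ \text{ if and only if }\ \xi\in O_{k+1},\label{eq:test}\\
y_\xi(fb_k)=\omega_k(f),\qquad y_\xi(fb_kh)=\omega_k(f),\qquad y_\xi(fa_kh)=-\omega_k(f).\label{eq:calib}
\end{gather}
Put $T_k=\{b_k\}\cup a_kM_{k+1}\cup b_kM_{k+1}$. By \eqref{eq:calib}, all the functions $y_\xi$ agree on $F_kT_k$. For $t\in T_k$, the set $tC$ lies in $a_kU_{k+1}\cup b_kU_{k+1}$, which is contained in $U_k\setminus C$. So $t\neq e$, and (T1) gives
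\begin{equation}\label{eq:far}
F_kT_k\cap F_k=\emptyset.
\end{equation}

\subsection{The extension and a proof of Theorem~\ref{thm:rigid} for groups}

Let $X$ be the set of pairs $(w,y)\in Z\times\{\pm1\}^\Gamma$ such that, whenever $k\geq0$, $h\in\Gamma$, and $hw\in U_k$, the function
\[
f\longmapsto y(fh)\,x_k(fhw)
\]
is constant on $F_k$. This set is closed, and it is invariant under the action $g(w,y)=(gw,\sigma_gy)$.

\begin{lemma}\label{lem:fiber}
Let $\xi\in C$.
\begin{enumerate}
\item The points of $X$ over $\xi$ are $(\xi,y_\xi)$ and $(\xi,-y_\xi)$, and the orbit closure of $y_\xi$ is minimal.
\item In the ICC case, if $(w,y)\in X$, $k$ is odd, and $w\notin U_{k+1}$, then $y=-y_\xi$ on $F_kt$ for some $t\in T_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both points lie in $X$ by \eqref{eq:coherent}. If $(\xi,y)\in X$, then taking $h=e$ and using \eqref{eq:stable} shows that $yy_\xi$ is constant on every $F_k$. So $y=\pm y_\xi$. A minimal subsystem of $X$ projects onto $Z$ and thus contains one of the two points. Hence one of $y_\xi$ and $-y_\xi$ has minimal orbit closure, and by symmetry both do.

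(ii) By Lemma~\ref{lem:icc}, some $h\in M_{k+1}$ satisfies $hw\in U_{k+1}\setminus O_{k+1}$. By the definition of $X$ and \eqref{eq:signs}, there is a sign $\epsilon$ such that
\[
y(fa_kh)=y(fb_kh)=\epsilon\,\omega_k(f)\qquad\text{for all }f\in F_k.
\]
Comparing with \eqref{eq:calib}, we may take $t=a_kh$ if $\epsilon=1$ and $t=b_kh$ if $\epsilon=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid} for groups]
Let $G$ act on $X$ through $\pi$, and fix a lift $\tilde t\in G$ of each $t\in\Gamma$. The finite sets $K'_k=K_k\cap\pi^{-1}(F_k)$ increase to $G$. Consequently,
\begin{equation}\label{eq:synd}
\text{a syndetic subset of $G$ misses a translate of $K_k'$ for only finitely many $k$.}
\end{equation}
Define
\[
S_\xi=\{g\in G\mid y_\xi(\pi(g))=1\},\qquad D_k=\Big(\bigcup_{t\in T_k}K'_k\tilde t\Big)\setminus S_C\quad\text{for odd }k.
\]

Property (R1) follows from Lemma~\ref{lem:fiber}~(i) and the fact that $y_\xi(e)=x_0(\xi)=1$. If $O_{k+1}\cap C=O$, then $S_O\cap S_{C\setminus O}$ misses $K'_k\tilde a_k$ by \eqref{eq:test}. For each clopen $O\subseteq C$ this happens for infinitely many $k$, so (R2) follows from \eqref{eq:synd}. Property (R3) follows from \eqref{eq:far}.

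For (R4), let $S\subseteq G$ be nonempty and uniformly recurrent, and suppose that it misses $D_k$ for all $k$ in an infinite set $J$ of odd numbers. Since all the $y_\xi$ agree on $F_kT_k$,
\begin{equation}\label{eq:inside}
S\cap K'_k\tilde t\subseteq S_\xi\qquad\text{for all }k\in J,\ t\in T_k,\ \xi\in C.
\end{equation}
The set $H=\bigcup_{k\in J}K'_k\tilde b_k$ is thick. Choose a minimal left ideal $L$ of $\beta G$ contained in $\overline H$, and an idempotent $u\in L$ with $u1_S=1_S$. Fix $\eta\in C$, and put $(w,y)=u(\eta,y_\eta)\in X$.

Let $s\in S$. The set $\{g\mid sg\in S\}$ belongs to $u$ because $u1_S=1_S$. The set $\{g\mid sg\in H\}$ belongs to $u$ because $su\in L$. By \eqref{eq:inside}, the set $\{g\mid sg\in S_\eta\}$ then belongs to $u$ as well. This says that $y(\pi(s))=1$. Thus
\begin{equation}\label{eq:dominated}
y\circ\pi=1\text{ on }S.
\end{equation}

Suppose that $k\in J$, $t\in T_k$, and $y=-y_\xi$ on $F_kt$ for some $\xi\in C$. Then \eqref{eq:inside} and \eqref{eq:dominated} force $S\cap K'_k\tilde t=\emptyset$. By \eqref{eq:synd}, this can occur for only finitely many $k\in J$.

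It follows that $w\in C$. In the compact case, this holds by (Z3), since $w=u\eta$ is proximal to $\eta$. In the ICC case, a point $w\notin C$ would lie outside $U_{k+1}$ for all large $k$, and Lemma~\ref{lem:fiber}~(ii) would contradict the previous paragraph.

By Lemma~\ref{lem:fiber}~(i), then, $y=\pm y_w$. The previous observation, applied with $t=b_k$, rules out the minus sign. So $y=y_w$, and \eqref{eq:dominated} gives $S\subseteq S_w$.
\end{proof}

\section{Open questions}\label{sec:open}

The family $\dcPS$ is defined by existential quantifiers over an analytic family and a coanalytic family, so it is $\boldsymbol\Sigma^1_2$. We have not determined whether this bound is attained.

\begin{question}
What is the exact descriptive complexity of $\dcPS$?
\end{question}

Our constructions depend on systems with many proximal pairs, and they give no information when the test systems are required to be distal.

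\begin{question}
Is the family of sets of pointwise recurrence for minimal distal systems Borel?
\end{question}

\end{document}
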